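\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\dbZ}{\mathbb Z}
\newcommand{\dbQ}{\mathbb Q}
\DeclareMathOperator{\NCC}{NCC}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Residually finite groups with finite NCC]
{On residually finite groups covered by conjugates of finitely many cyclic subgroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

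\begin{abstract}
Barnea, Camina, Ershov and Lewis proved that an infinite residually finite group covered by the conjugates of finitely many cyclic subgroups is cyclic or dihedral. We give a short proof of this theorem. It uses the odd order theorem in place of the classification of finite simple groups, and it needs neither the structure theory of solvable permutation groups nor generic elements of algebraic groups. We also recover their two theorems on profinite groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
This paper is about groups whose elements are, up to conjugacy, powers of finitely many elements.

\begin{Definition}
For a discrete (resp.\ profinite) group $G$, a \emph{cover} of $G$ is a family of cyclic (resp.\ procyclic) subgroups such that each element of $G$ has a conjugate in one of them. The least size of a cover is denoted by $\NCC(G)$.
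\end{Definition}

Finiteness of NCC arose in the work of von Puttkamer and Wu \cite{vPW} on a conjecture of Juan-Pineda and Leary \cite{JPL} about classifying spaces. The condition is satisfied by some very complicated groups, such as infinite groups with two conjugacy classes. Von Puttkamer \cite[Conjecture~5.0.1]{vP} predicted that residual finiteness excludes all such examples. This was confirmed by Barnea, Camina, Ershov and Lewis \cite{BCEL}. The three theorems stated in this introduction are theirs, and our contribution is the proofs.

\subsection{Discrete groups with finite NCC}
Our main purpose is to prove the following result.

\begin{Theorem}[{\cite[Theorem~1.1]{BCEL}}]\label{main:discrete}
An infinite residually finite group with finite NCC is isomorphic to $\dbZ$ or to the infinite dihedral group $D_\infty$.
\end{Theorem}

Both groups do occur. We have $\NCC(\dbZ)=1$, and $\NCC(D_\infty)=3$ because the maximal cyclic subgroups of $D_\infty$ are the translation subgroup and two classes of subgroups of order $2$. No finite generation is assumed in the theorem.

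Earlier special cases include virtually solvable groups, which go back to Groves and Wilson \cite{GW}, and finitely generated linear groups \cite{vPW}. The proof in \cite{BCEL} passes to the profinite completion, then to pro-$p$ groups, and finally to linear groups in characteristic zero. We keep this overall plan but replace the argument at each stage.

\begin{itemize}
\item[(a)] In \cite{BCEL}, non-abelian chief factors are removed using a consequence of the classification of finite simple groups. We use a count of $p$-elements, Tate's $p$-nilpotence criterion and the odd order theorem.
\item[(b)] In \cite{BCEL}, abelian chief factors are treated using Seager's theorem on solvable primitive groups and a separate study of metabelian groups. We use one estimate for normalizers (Lemma~\ref{lem:center}) and Clifford's theorem.
\item[(c)] In \cite{BCEL}, linear groups are treated using \cite{GW} and a theorem of Bernik \cite{Be}, which rests on the generic elements of Prasad and Rapinchuk. We compare the norm of an $\ell$-adic matrix with its spectral radius.
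\end{itemize}

Besides Tate's criterion and the odd order theorem, we quote the linearity of pro-$p$ groups of finite rank (also needed in \cite{BCEL}), Cassels' embedding theorem, and textbook facts. No result of \cite{BCEL} is assumed.

\subsection{Profinite groups with finite NCC}
The first half of the argument establishes the following.

\begin{Theorem}[{\cite[Theorem~1.5]{BCEL}}]\label{main:profinite}
Every profinite group with finite NCC has an open pronilpotent subgroup.
\end{Theorem}

The next theorem plays no role in the proof of Theorem~\ref{main:discrete}. We include it because little extra work is required. Let $D$ denote the quaternion division algebra over $\dbQ_p$, and put $\PGL_1(D)=D^\times/\dbQ_p^\times$.

\begin{Theorem}[{\cite[Theorem~1.3]{BCEL}}]\label{main:prop}
The pro-$p$ groups with finite NCC are, up to isomorphism, the finite $p$-groups, $\dbZ_p$, the pro-$2$ completion of $D_\infty$ (when $p=2$), and the torsion-free open pro-$p$ subgroups of $\PGL_1(D)$.
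\end{Theorem}

\subsection{Outline of the paper}
\begin{itemize}
\item \S~\ref{sec:basic} contains three elementary lemmas.
\item Theorem~\ref{main:profinite} is proved in \S~\ref{sec:solv} and \S~\ref{sec:nilp}.
\item In \S~\ref{sec:linear} we show that pro-$p$ groups with finite NCC are linear, and that discrete linear groups with finite NCC in characteristic zero are virtually solvable.
\item Theorem~\ref{main:discrete} is deduced in \S~\ref{sec:proof}, and Theorem~\ref{main:prop} in \S~\ref{sec:prop}.
\end{itemize}

\section{Basic properties of groups with finite NCC}\label{sec:basic}

For a subset $X$ of a group $G$, we write $X^G$ for the union of the conjugates of $X$. If $G$ is profinite and $X$ is closed, then $X^G$ is compact, being a continuous image of $X\times G$. For profinite $G$ we write $G^n$ for the closed subgroup generated by the $n^{\rm th}$ powers. A \emph{section} of $G$ will mean a quotient $R/S$, where $S\leq R$ are open normal subgroups of $G$. The group $G$ acts on its sections by conjugation.

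The lemmas in this section, or close variants, appear in \cite{BCEL}. The last one originates in \cite[Lemma~3.7]{vPW}.

\begin{Lemma}\label{lem:inherit}
Finiteness of NCC passes to quotients, to finite index subgroups of discrete groups, and to open subgroups of profinite groups. It also passes from a dense subgroup, viewed as a discrete group, to the ambient profinite group.
\end{Lemma}
\begin{proof}
Let $\{C_i\}$ be a finite cover of $G$. Its image is a cover of any quotient. If $G$ is the union of finitely many cosets $t_jH$, then the subgroups $t_j^{-1}C_it_j\cap H$ form a cover of $H$. If $G$ is dense in a profinite group $P$, then the conjugates in $P$ of the closures of the $C_i$ form a closed dense subset, which must be $P$.
\end{proof}

We will use Lemma~\ref{lem:inherit} without further mention.

\begin{Lemma}\label{lem:basic}
Let $G$ be a profinite group with $\NCC(G)=k<\infty$.
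\begin{itemize}
\item[(a)] The subgroup $G^n$ is open for every $n\geq 1$.
\item[(b)] If $V$ is an elementary abelian section of $G$, then $G$ has at most $k$ orbits on the lines (one-dimensional subspaces) of $V$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) The group $G/G^n$ has a finite cover by finite subgroups. Some open normal subgroup meets each of them trivially, and is therefore trivial.

(b) Let $V=R/S$. The group $G/S$ has a cover by $k$ cyclic subgroups, each of which contains at most one line of $V$.
\end{proof}

\begin{Lemma}\label{lem:Z}
A discrete residually finite group $G$ with finite NCC and infinite abelianization is isomorphic to $\dbZ$.
\end{Lemma}
\begin{proof}
Let $\la x_1\ra,\dots,\la x_k\ra$ be a cover. The $x_i$ generate the abelianization, so there is an epimorphism $\alpha:G\to\dbZ$. Choose $t$ with $\alpha(t)=1$. Let $h\in\ker\alpha$, and let $\beta:G\to F$ be any homomorphism to a finite group. Let $m$ be the product of $|F|$ and all the nonzero integers $\alpha(x_i)$.

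The element $ht^m$ is conjugate to some $x_i^n$. Then $n\alpha(x_i)=m$, so $|F|$ divides $n$. Hence $\beta(h)=\beta(ht^m)=1$. By residual finiteness $h=1$, so $\alpha$ is an isomorphism.
\end{proof}

\section{Reduction to the prosolvable case}\label{sec:solv}

A finite group is \emph{$p$-nilpotent} if it has a normal $p$-complement. We call a profinite group $p$-nilpotent if all its finite quotients are. This property passes to closed subgroups. In this section we prove the following.

\begin{Proposition}\label{prop:pnilp}
Let $G$ be a profinite group with finite NCC. For every prime $p$, the group $G$ has an open normal $p$-nilpotent subgroup.
\end{Proposition}

We will show that the Sylow subgroups of $G$ are finitely generated and then apply Tate's criterion. Below, $\Phi$ denotes the Frattini subgroup.

\begin{Theorem}[{\cite{Ta}; see \cite[IV.4.7]{Hu}}]\label{thm:Tate}
Let $P$ be a Sylow $p$-subgroup of a finite group $Q$. Every normal subgroup $N$ of $Q$ with $N\cap P\leq\Phi(P)$ is $p$-nilpotent.
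\end{Theorem}

\begin{Remark}
This use of Tate's criterion for profinite groups is well known; see, for instance, \cite{Re}. The closest relative of the count below that we know of is in Wilson's paper \cite{Wi}, which studies cosets all of whose $p$-elements are conjugate.
\end{Remark}

\begin{proof}[Proof of Proposition~\ref{prop:pnilp}]
Let $P$ be a Sylow pro-$p$ subgroup of $G$. We may assume that $P\neq 1$. Put $T=P^G$. Taking Sylow subgroups of the members of a cover, we can write $T=E_1^G\cup\dots\cup E_m^G$ with each $E_i$ a procyclic pro-$p$ group. Choose such an expression with $m$ minimal. Then $E_1\neq 1$, and we may assume that $E_1\leq P$.

Let $Y$ be the compact set of all conjugates of topological generators of $E_1$. No element of $Y$ lies in $E_i$ for $i>1$, by minimality of $m$. No element of $Y$ lies in $E_1^p$, as one sees by comparing orders in a finite quotient where $E_1$ is non-trivial. Hence
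$$T\setminus Y=(E_1^p)^G\cup E_2^G\cup\dots\cup E_m^G$$
is also compact. Consequently there is an open normal subgroup $M$ of $G$ such that
\begin{equation}\label{eq:Y}
YM\cap T=Y.
\end{equation}

Let $S\leq M$ be an open normal subgroup of $G$, and use bars for images in $Q=G/S$. Then $\ov Y$ is the set of conjugates of generators of the cyclic group $E=\ov{E_1}$. By \eqref{eq:Y}, the set $\ov Y\cap\ov P$ is a union of cosets of $\ov{P\cap M}$.

All elements of $\ov Y$ have the same number $f$ of fixed points on $Q/\ov P$. They are $p$-elements, so $f\equiv[Q:\ov P]\not\equiv0\pmod p$. Counting pairs consisting of an element of $\ov Y$ and a coset fixed by it gives
$$f\cdot|\ov Y|=[Q:\ov P]\cdot|\ov Y\cap\ov P|.$$
Therefore $|\ov{P\cap M}|$ divides $|\ov Y|=\varphi(|E|)\,[Q:N_Q(E)]$, where $\varphi$ is Euler's function. The $p$-part of $[Q:N_Q(E)]$ divides $[\ov P:N_{\ov P}(E)]$, so $|\ov{P\cap M}|$ also divides
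$$\varphi(|E|)\,[\ov P:N_{\ov P}(E)].$$
This is the number of $\ov P$-conjugates of generators of $E$. All of these conjugates lie in $E\Phi(\ov P)$, a group of order at most $p|\Phi(\ov P)|$. It follows that
$$[\ov P:\Phi(\ov P)]\leq p\,[\ov P:\ov{P\cap M}]\leq p\,[G:M].$$

This bound is independent of $S$, so $\Phi(P)$ is open in $P$. Choose an open normal subgroup $N$ of $G$ with $N\cap P\leq\Phi(P)$. For each open normal subgroup $S$ of $G$ contained in $N$, Theorem~\ref{thm:Tate} applied in $G/S$ shows that $N/S$ is $p$-nilpotent. Thus $N$ is $p$-nilpotent.
\end{proof}

Finite groups of odd order are solvable \cite{FT}, and hence so are finite $2$-nilpotent groups. The case $p=2$ therefore gives:

\begin{Corollary}\label{cor:solv}
A profinite group with finite NCC has an open prosolvable subgroup.
\end{Corollary}

\section{Reduction to the pronilpotent case}\label{sec:nilp}

In this section we prove Theorem~\ref{main:profinite} by showing that the groups induced on chief factors have bounded exponent. The next lemma gives such a bound for their centers. It starts from an observation made in \cite[\S~6]{BCEL}: the conjugates of any member of a minimal cover fill out a non-empty open set.

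\begin{Lemma}\label{lem:center}
Let $G$ be a profinite group with finite NCC. There is an integer $e(G)>1$ such that, for every section $W$ of $G$, the center of $G/C_G(W)$ has exponent dividing $e(G)$.
\end{Lemma}
\begin{proof}
Let $C_1,\dots,C_k$ be a cover of minimal size. Each set $C_i^G$ contains the non-empty open set $G\setminus\bigcup_{j\neq i}C_j^G$. Hence there is $K\geq2$ such that every $C_i^G$ contains a coset of an open normal subgroup of index at most $K$. Put $e(G)=K!$.

Use bars for images in $Q=G/C_G(W)$. The conjugates of $\ov{C_i}$ cover at least $|Q|/K$ elements of $Q$, and at most $[Q:N_Q(\ov{C_i})]\cdot|\ov{C_i}|$ elements. Thus
$$[N_Q(\ov{C_i}):\ov{C_i}]\leq K.$$
So if $z$ is central in $Q$, then $z^{K!}$ lies in every $\ov{C_i}$, and hence in all their conjugates. Each $w\in W$ is represented by an element of some conjugate of some $C_i$, and this conjugate, being abelian, fixes $w$. Therefore $z^{K!}$ acts trivially on $W$, that is, $z^{K!}=1$.
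\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:profinite}]
By Corollary~\ref{cor:solv} we may assume that $G$ is prosolvable. Let $k=\NCC(G)$, and define
$$G_1=G^{k!},\qquad H=G_1^{\,e(G_1)},\qquad e=e(H).$$
The subgroups $G_1$ and $H$ are normal in $G$, and they are open by Lemma~\ref{lem:basic}(a). By Proposition~\ref{prop:pnilp}, $G$ has an open normal subgroup $N\leq H$ which is $p$-nilpotent for every prime $p$ dividing $e$. We will show that the open subgroup $N^{e^2}$ is pronilpotent.

Let $V=R/S$ be a chief factor of $G$ with $R\leq N$. Then $V$ is elementary abelian and is an irreducible $G$-module. Use bars for images in $\ov G=G/C_G(V)$.

\smallskip
\emph{Step 1: if $A\leq\ov H$ is an abelian normal subgroup of $\ov G$, then $A$ is central in $\ov H$ and has exponent dividing $e$.}

By Clifford's theorem, $V=V_1\oplus\dots\oplus V_t$, where the $V_j$ are the homogeneous components for $A$, and $G$ permutes them. The number of nonzero components of a vector is constant on $G$-orbits of lines and takes every value from $1$ to $t$. So $t\leq k$ by Lemma~\ref{lem:basic}(b), and therefore $G_1$ preserves each $V_j$.

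It follows that the kernel $A_j$ of the action of $A$ on $V_j$ is normalized by $\ov{G_1}$, so $A/A_j$ may be regarded as a section of $G_1$. This section is cyclic, since it is abelian and has a faithful irreducible module. Hence $G_1$ induces an abelian group of automorphisms on $A/A_j$. By Lemma~\ref{lem:center} this group has exponent dividing $e(G_1)$, so $H$ centralizes $A/A_j$.

As $\bigcap_jA_j=1$, the subgroup $A$ is central in $\ov H\cong H/C_H(V)$. Lemma~\ref{lem:center}, applied to the section $V$ of $H$, now bounds its exponent.

\smallskip
\emph{Step 2: $\ov N$ has exponent dividing $e^2$.}

Step~1 applies to every characteristic abelian subgroup of $\ov N$. Let $O$ be the intersection of the normal $p$-complements of $\ov N$ over the primes $p\mid e$. Then $O$ is characteristic, its order is prime to $e$, and $\ov N/O$ is nilpotent. If $O\neq1$, the last non-trivial term of its derived series contradicts Step~1. Thus $\ov N$ is nilpotent, say of class $c$.

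If $c\geq3$, then the term $\gamma_{c-1}(\ov N)$ of the lower central series is abelian and not central, again contradicting Step~1. So all commutators in $\ov N$ lie in its center, which has exponent dividing $e$ by Step~1. For $a,b\in\ov N$ we obtain $[a^e,b]=[a,b]^e=1$. Hence $a^e$ is central in $\ov N$, and $a^{e^2}=1$.

\smallskip
By Step~2, the group $U=N^{e^2}$ centralizes all chief factors of $G$ lying below $N$. Hence $U/S$ is nilpotent for every open normal subgroup $S$ of $G$ contained in $U$, as required.
\end{proof}

\section{Linear groups with finite NCC}\label{sec:linear}

\subsection{Linearity of pro-$p$ groups}
We use the following form of the theorems of Lazard and Lubotzky--Mann.

\begin{Theorem}[{\cite[Theorems~3.10, 3.13 and 7.19]{DDMS}}]\label{thm:rank}
Let $G$ be a pro-$p$ group whose open normal subgroups can all be topologically generated by $k$ elements, for a fixed $k$. Then $G$ has finite rank and is isomorphic to a closed subgroup of $\GL_n(\dbZ_p)$ for some $n$.
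\end{Theorem}

\begin{Corollary}\label{cor:linear}
A pro-$p$ group $G$ with finite NCC is isomorphic to a closed subgroup of some $\GL_n(\dbZ_p)$.
\end{Corollary}
\begin{proof}
Let $V$ be an elementary abelian section of $G$. Since $G$ is pro-$p$, it preserves a complete flag in $V$, so it has at least $\dim V$ orbits on lines. By Lemma~\ref{lem:basic}(b), $\dim V\leq\NCC(G)$. For an open normal subgroup $N$, the quotient $N/\Phi(N)$ is an inverse limit of such sections. Hence $N$ is generated by $\NCC(G)$ elements, and Theorem~\ref{thm:rank} applies.
\end{proof}

\subsection{Discrete linear groups in characteristic zero}
The next result is obtained in \cite{BCEL} by noting that all eigenvalues lie in a finitely generated field and quoting \cite{Be}.

\begin{Proposition}\label{prop:linear}
Let $F$ be a field of characteristic zero. If a subgroup $\Gamma\leq\GL_n(F)$ has finite NCC as a discrete group, then $\Gamma$ is virtually solvable.
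\end{Proposition}

We start from the same observation, but use it to move $\Gamma$ into an $\ell$-adic field containing all its eigenvalues. This requires Burnside's classical trace argument (see, e.g., \cite{Ba}) and the following theorem.

\begin{Theorem}[Cassels \cite{Ca}]\label{thm:Cassels}
A finitely generated integral domain of characteristic zero embeds in $\dbZ_\ell$ for infinitely many primes $\ell$.
\end{Theorem}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
We may assume that $F$ is algebraically closed. The kernel of the action of $\Gamma$ on the composition factors of $F^n$ is nilpotent, so we may also assume that $\Gamma$ is irreducible.

\smallskip
\emph{Step 1: changing the field.} Let $R$ be the ring generated by the eigenvalues of the generators of a finite cover and their inverses. Then $R$ contains the eigenvalues, and so the trace, of every element of $\Gamma$. By Burnside's theorem, $\Gamma$ contains a basis $\{g_j\}$ of $M_n(F)$. If $\{g_j^*\}$ is the dual basis for the trace form, then
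$$g=\sum_j\tr(gg_j)\,g_j^*\qquad\text{for all }g\in\Gamma.$$
Thus the entries and eigenvalues of all elements of $\Gamma$ lie in the finitely generated ring obtained by adjoining to $R$ the entries of the $g_j^*$.

By Theorem~\ref{thm:Cassels}, we may assume that $\Gamma\leq\GL_n(\dbZ_\ell)$ for an odd prime $\ell$, and that all eigenvalues of its elements lie in $\dbZ_\ell$. Passing to a finite index subgroup, we may further assume that $\Gamma\leq1+\ell M_n(\dbZ_\ell)$. The logarithm maps the latter group bijectively to $\ell M_n(\dbZ_\ell)$, with inverse $\exp$.

\smallskip
\emph{Step 2: the Lie algebra.} Let $\la x_1\ra,\dots,\la x_k\ra$ be a cover of this new group $\Gamma$, let $H$ be the closure of $\Gamma$, and put
$$L=\{a\log h: a\in\dbQ_\ell,\ h\in H\}.$$
As in Lemma~\ref{lem:inherit}, each element of $H$ is conjugate in $H$ to some $x_i^a$ with $a\in\dbZ_\ell$. Hence $L$ is the union of the $H$-conjugates of the subspaces $\dbQ_\ell\log x_i$. In particular, all eigenvalues of elements of $L$ lie in $\dbQ_\ell$, and $L$ is closed because $H$ is compact.

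Any two elements of $L$ lie in $\log H$ after multiplication by a power of $\ell$. Therefore the standard formulas
$$\log g+\log h=\lim_{j\to\infty}\ell^{-j}\log(g^{\ell^j}h^{\ell^j}),\qquad
[\log g,\log h]=\lim_{j\to\infty}\ell^{-2j}\log[g^{\ell^j},h^{\ell^j}]$$
show that $L$ is a Lie subalgebra of $M_n(\dbQ_\ell)$.

For a matrix $X$, let $\|X\|$ be the largest $\ell$-adic absolute value of an entry, and let $\rho(X)$ be the largest absolute value of an eigenvalue. The ratio $\rho(X)/\|X\|$ is unchanged by scaling and by conjugation in $\GL_n(\dbZ_\ell)$. Hence
\begin{equation}\label{eq:ratio}
\rho(X)/\|X\|\ \text{ takes at most $k$ values on }L\setminus\{0\}.
\end{equation}

\smallskip
\emph{Step 3: $L$ is nilpotent.} Otherwise, by Engel's theorem, there is $X\in L$ such that $\ad X$ has a nonzero eigenvalue $c$ on $L$. Since $c$ is a difference of two eigenvalues of $X$, we have $c\in\dbQ_\ell$ and $\rho(X)>0$. So there is a nonzero $Y\in L$ with $[X,Y]=cY$.

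By Lie's theorem, $X$ and $Y$ are simultaneously triangular over the algebraic closure of $\dbQ_\ell$, and $Y=c^{-1}[X,Y]$ then has zero diagonal. Thus for all sufficiently small $a\in\dbQ_\ell$,
$$\frac{\rho(Y+aX)}{\|Y+aX\|}=|a|\,\frac{\rho(X)}{\|Y\|}.$$
This contradicts \eqref{eq:ratio}.

\smallskip
By Lie's theorem again, $L$ is triangular over the algebraic closure of $\dbQ_\ell$. Since $h=\exp(\log h)$ for $h\in H$, so is $H$. Hence $\Gamma$ is solvable.
\end{proof}

\section{Proof of Theorem~\ref{main:discrete}}\label{sec:proof}

Let $G$ be an infinite residually finite group with finite NCC.

\smallskip
\emph{Step 1: some finite index subgroup of $G$ has infinite abelianization.}

Suppose not. Going down the derived series, we see that every virtually solvable quotient of a finite index subgroup of $G$ is finite.

By Theorem~\ref{main:profinite}, the profinite completion of $G$ has an open pronilpotent subgroup $U$. Write $U=\prod_pU_p$ as the product of its Sylow subgroups. The group $\Gamma=G\cap U$ has finite index in $G$ and is dense in $U$.

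Each $U_p$ is a quotient of $U$, so it is linear over $\dbQ_p$ by Corollary~\ref{cor:linear}. The image of $\Gamma$ in $U_p$ is then virtually solvable by Proposition~\ref{prop:linear}, and hence finite. This image is dense, so it equals $U_p$. In particular, $\Gamma$ maps onto $\dbZ/p\dbZ$ whenever $U_p\neq1$. As $\Gamma$ has finite abelianization, this happens for only finitely many $p$. Thus $U$ is finite, and so is $G$, a contradiction.

\smallskip
\emph{Step 2: $G$ is cyclic or dihedral.}

By Step~1 and Lemma~\ref{lem:Z}, $G$ has an infinite cyclic subgroup $Z$ of finite index, which we may take to be normal. Its centralizer $C$ has index at most $2$ in $G$. The transfer $g\mapsto g^{[C:Z]}$ is a homomorphism $C\to Z$ with infinite image, so $C\cong\dbZ$ by Lemma~\ref{lem:Z}.

If $G\neq C$, choose $s\in G\setminus C$. Then $s$ acts on $C$ by inversion and fixes $s^2\in C$. Hence $s^2=1$ and $G\cong D_\infty$. \qed

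\section{Pro-$p$ groups with finite NCC}\label{sec:prop}

It remains to prove Theorem~\ref{main:prop}. We use basic $p$-adic Lie theory \cite[Chapter~9]{DDMS}. We also use two classical facts \cite[Chapter~X]{Jac}: every form of $\mathfrak{sl}_2$ over $\dbQ_p$ is the Lie algebra of trace zero elements in a quaternion algebra $B$, and its automorphism group is $B^\times/\dbQ_p^\times$.

Step~1 below is the argument of \cite[Lemma~2.4]{BCEL}. The argument for the converse direction is credited in \cite[\S~6]{BCEL} to Jaikin-Zapirain.

\begin{proof}[Proof of Theorem~\ref{main:prop}]
Let $G$ be an infinite pro-$p$ group with a finite cover $\{C_i\}$. By Corollary~\ref{cor:linear}, $G$ is $p$-adic analytic. Let $L$ be its Lie algebra and $U\cong\log U\subset L$ an open normal uniform subgroup, identified as a $G$-set with a lattice in $L$.

\smallskip
\emph{Step 1: an element $u\neq1$ of finite order commutes with no element $x$ of infinite order.} Otherwise the elements $ux^{p^j}$ have infinite order and converge to $u$. They lie in the union of the sets $C_i^G$ with $C_i\cong\dbZ_p$. This union is closed and does not contain $u$, a contradiction. In particular, the kernel of the adjoint action $\Ad$, which centralizes $U$, is torsion-free.

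\smallskip
\emph{Step 2: orbits on lines.} Each $\log(C_i\cap U)$ lies in a line, so $G$ has finitely many orbits on the lines of $L$. The orbits are compact, hence also open in the projective space of $L$. Consequently, a non-empty $G$-invariant Zariski closed set of lines contains all lines.

\smallskip
\emph{Step 3: $L$ abelian.} Here $U$ acts trivially on $L$, so there are only finitely many lines. Thus $\dim L=1$ and $U\cong\dbZ_p$. The transfer embeds the torsion-free group $\ker\Ad$ in $U$, so $\ker\Ad\cong\dbZ_p$. The group $\Ad(G)$ is a finite $p$-subgroup of $\dbQ_p^\times$, so either it is trivial or $p=2$ and it equals $\{\pm1\}$. As in Step~2 of \S~\ref{sec:proof}, $G$ is $\dbZ_p$ or the pro-$2$ completion of $D_\infty$.

\smallskip
\emph{Step 4: $L$ non-abelian.} Applying Step~2 to $[L,L]$ and then to the radical, we find that $L$ is perfect and semisimple. By Step~2 and Engel's theorem, $L$ has no nonzero ad-nilpotent elements.

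Let $\mathfrak h$ be a Cartan subalgebra. An element $X\in\mathfrak h$ is determined by the values of the roots on it, and these are eigenvalues of $\ad X$. So each $G$-orbit in $L$ meets $\mathfrak h$ in a finite set. By Step~2, $\mathfrak h$ contains only finitely many lines, that is, $\dim\mathfrak h=1$.

Thus $L$ is a form of $\mathfrak{sl}_2$ without nonzero nilpotent elements, and its automorphism group is $\PGL_1(D)$. The map $\Ad:G\to\PGL_1(D)$ induces an isomorphism of Lie algebras, so it has open image and finite kernel. The kernel is trivial by Step~1.

The group $\PGL_1(D)$ is the union of the one-dimensional abelian groups $T_E=E^\times/\dbQ_p^\times$, where $E$ runs over the quadratic subfields of $D$. Each $G\cap T_E$ is open in $T_E$, so it contains elements of infinite order. By Step~1, $G$ is torsion-free.

\smallskip
\emph{The converse.} Finite $p$-groups, $\dbZ_p$ and the pro-$2$ completion of $D_\infty$ have finite NCC by Lemma~\ref{lem:inherit}. Let $G$ be a torsion-free open pro-$p$ subgroup of the compact group $\PGL_1(D)$. The field $\dbQ_p$ has finitely many quadratic extensions. By the Skolem--Noether theorem, the groups $T_E$ fall into finitely many conjugacy classes under $\PGL_1(D)$, and hence under its finite index subgroup $G$. Each $G\cap T_E$ is a torsion-free abelian analytic pro-$p$ group of dimension one, so it is procyclic. Therefore $G$ has a finite cover.
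\end{proof}

\end{document}
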